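\documentclass[letterpaper,10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\df}{\operatorname{def}}

\title{Exact Repair from Any Helpers at Small Node Size: One-Symbol Codes and a Square-Root Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
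\maketitle

\begin{abstract}
The normalized storage-bandwidth tradeoff of linear exact-repair codes is known not to depend on the number of nodes $n$, provided that nodes may store many symbols. This paper studies the same question for a prescribed node size $\alpha$ and message size $\beta$. For all $k,\alpha\ge2$ and arbitrarily large $n$, we construct MDS codes in which a failed node is rebuilt from \emph{one symbol} sent by each of \emph{any} $d=k+\alpha-1+\lfloor2\sqrt{(k-1)(\alpha-1)}\rfloor$ other nodes. This bandwidth is within a factor of two of the minimum for node size $\alpha$, and is asymptotically optimal if $\alpha=o(k)$. We also prove a converse. For fixed $\alpha>\beta$, the least redundancy $d\alpha-F$ of a linear code with file size $F$, helper-independent repair and unboundedly many nodes is $\Theta(\sqrt d)$. For $n=d+1$ it is $\Theta(d^{1/(\beta+1)})$. Hence, at bounded node size, the storage capacity of such codes does depend on the number of nodes.
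\end{abstract}

\section{Introduction}
Regenerating codes protect a file in a distributed storage system against node failures at a low repair cost. An $(n,k,d)$ code spreads $F$ symbols over $n$ nodes that hold $\alpha$ symbols each. Any $k$ nodes determine the file, and a failed node is rebuilt from $\beta$ symbols sent by each of any $d$ other nodes, called helpers. The repair is exact if the lost content itself is restored. Every such code obeys the cut-set bound of Dimakis et al.~\cite{dimakis},
\[
F\le\sum\nolimits_{i=0}^{k-1}\min(\alpha,(d-i)\beta),
\]
in which $n$ does not appear.

Elyasi and Mohajer~\cite{prob} suggested that the exact-repair tradeoff is also free of $n$. They proved this for $k=d$ and $(\alpha,\beta,F)=(k,k-1,k^2-1)$ by appending random nodes to a code. For the ratios $\alpha/F$ and $\beta/F$ their suggestion has since been confirmed. Determinant, cascade and moulin codes~\cite{det,cascade,moulin} exist for every $n$. They are optimal among all codes if $k=d$~\cite{tian26}, and among linear codes in general~\cite{linear26}.

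These optimal codes have large nodes. The node size, or sub-packetization, is $\binom dm$ for determinant codes of mode $m$ and $(d-k+1)^k$ for cascade codes at minimum storage. At that point of the tradeoff, exponential growth in $k/(d-k+1)$ is unavoidable~\cite{ag}. Small nodes are possible if $d=n-1$~\cite{layered,rtge} or if some helpers are compulsory~\cite{li}, and bounds for a given sub-packetization appear in~\cite{liuwu,zlh}. The codes of~\cite{rrt} accept any helpers, but their node size grows with $n$.

Much less is known when $n$ is unrestricted and messages are short. Product-matrix codes~\cite{pm} have $\beta=1$ for every $n$, but their rate $F/(d\alpha)$ is at most $1/2+1/d$. Linear codes with $\beta=1$ cannot meet the cut-set bound at minimum storage if $d<2k-3$~\cite{shah}. Uniformly random nodes, as used in~\cite{prob}, only reach $F<2d\beta$ (Remark~\ref{rem:random}).

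In this work we show that one-symbol repair from arbitrary helpers is possible at rate $1-2\sqrt{\alpha/d}$, for every $n$. We are not aware of an earlier family with $\beta=1<\alpha$ and unrestricted $n$ whose rate tends to one. We then show that for bounded $\alpha$ a loss of order $1/\sqrt d$ is unavoidable for every $\beta<\alpha$, if the code is linear, $n$ is large, and a message does not depend on the identity of the other helpers. For $\beta\ge2$, systems with $n=d+1$ nodes do strictly better.

The construction interleaves Tamo--Barg codes~\cite{tb}. As in~\cite{pm}, the messages are values of a single polynomial. The way its components are separated resembles cross-subspace alignment~\cite{csa}. The converse adapts the stabilization argument for secant varieties~\cite{zak}, the Capelli identity~\cite{rowen}, and the principle that spaces of functions with small products come from curves~\cite{bcz}.

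Section~\ref{sec:result} states the results. Section~\ref{sec:code} presents the codes, and Section~\ref{sec:limit} describes the structure of codes with very many nodes. The main results are proved in Section~\ref{sec:proof}, and three technical proofs are given in the appendices.

\section{The Model and Main Results}\label{sec:result}
A linear $(n,k,d)$ code with parameters $(\alpha,\beta,F)$ over a field $\bbF$ consists of an $F$-dimensional space $\cV$ of files and, for each node $p$, a linear map $s\mapsto s(p)\in\bbF^\alpha$. Here $k\le d<n$, and two properties are required.
\begin{itemize}
\item \emph{Data recovery:} a file that vanishes at $k$ nodes is zero.
\item \emph{Exact repair:} for every node $y$ and every set $D$ of $d$ other nodes, there are subspaces $N_y(p)\subseteq\bbF^\alpha$, $p\in D$, of dimension $\alpha-\beta$ such that
\begin{equation}\label{eq:repair}
s(p)\in N_y(p)\ \text{ for all }p\in D\ \Longrightarrow\ s(y)=0.
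\end{equation}
\end{itemize}
Helper $p$ sends $s(p)$ modulo $N_y(p)$. The code is \emph{helper-independent} if $N_y(p)$ does not depend on $D$. This holds for product-matrix and cascade codes, and trivially for every code with $n=d+1$. The code is \emph{MDS} if $F=k\alpha$.

\begin{thm}\label{thm:code}
Let $k,\alpha\ge2$ and $v\ge1$. Put $k_v=k+\lfloor(k-1)/v\rfloor$, and let $n>d\ge k_v+(\alpha-1)v$.
\begin{enumerate}
\item[(i)] Over every $\bbF_q$ with $q\ge n$ there is an explicit helper-independent $(n,k_v,d)$ code with parameters $(\alpha,1,k\alpha)$.
\item[(ii)] If $q>\alpha k_v\binom n{k-1}$, this code can be chosen to be an $(n,k,d)$ MDS code.
\end{enumerate}
A suitable $v$ exists whenever
\begin{equation}\label{eq:d}
d\ \ge\ k+\alpha-1+\big\lfloor2\sqrt{(k-1)(\alpha-1)}\big\rfloor .
\end{equation}
\end{thm}

For example, with $k=100$ and $\alpha=4$, a node is rebuilt from any $134$ others by downloading $134$ symbols instead of $400$.

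\begin{cor}\label{cor:band}
The MDS codes of Theorem~\ref{thm:code} satisfy the following for every $n>d$.
\begin{enumerate}
\item[(i)] With equality in \eqref{eq:d}, the total download is less than twice that of any linear MDS code with the same $k$ and $\alpha$, whatever its number of helpers. The factor is $1+o(1)$ if $\alpha=o(k)$.
\item[(ii)] If $k/d\to R<1$, a node size $\alpha\le d$ suffices to come within a factor $\frac{1+\sqrt R}{1-\sqrt R}+o(1)$ of the cut-set bound.
\end{enumerate}
\end{cor}

Every $(n,k,d)$ code is an $(n,d,d)$ code, and we call $\rho=d\alpha-F$ its \emph{redundancy}. For MDS codes $\rho=(d-k)\alpha$. Let $\rho_n(d;\alpha,\beta)$ be the least redundancy of a linear helper-independent $(n,d,d)$ code over any finite field. This integer is at most $d\alpha$ and is nondecreasing in $n$. So it takes a constant value $\rho_\infty(d;\alpha,\beta)$ for all large $n$.

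\begin{thm}\label{thm:main}
For every $\alpha\ge2$ there is $c_\alpha>0$ such that, for all $d$ and all $1\le\beta<\alpha$,
\[
c_\alpha\sqrt d\ \le\ \rho_\infty(d;\alpha,\beta)\ \le\ 2\alpha\sqrt{\alpha d}.
\]
\end{thm}

Thus saving a single symbol per helper already costs the same order of redundancy as saving all symbols but one. In particular, for fixed $\alpha$ the excess $d-k=O(\sqrt k)$ in \eqref{eq:d} has the optimal order among helper-independent codes of large length.

For comparison we record the case $n=d+1$. It follows from standard arguments, namely block designs as in~\cite{layered} and the exterior algebra method of~\cite{lovasz}.

\begin{prop}\label{prop:base}
Every linear $(n,d,d)$ code with $\beta<\alpha$, helper-independent or not, satisfies $\binom{\rho+\alpha}{\beta+1}\ge d+1$. Moreover,
\[
\rho_{d+1}(d;\alpha,\beta)\le2\alpha\max\{\alpha,(d+1)^{1/(\beta+1)}\}.
\]
\end{prop}

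\begin{cor}\label{cor:n}
Fix $\alpha>\beta\ge2$. As $d\to\infty$,
\[
\rho_{d+1}=\Theta\big(d^{1/(\beta+1)}\big)\quad\text{and}\quad\rho_\infty=\Theta\big(d^{1/2}\big).
\]
So for all large $d$, the largest file that a linear helper-independent code can store depends on $n$.
\end{cor}

These results have limits. The constant $c_\alpha$ is small, and we do not determine how $\rho_\infty$ grows with $\alpha$. The converse uses compactness and gives no estimate of the $n$ at which $\rho_\infty$ is reached. For $\beta=1$, Proposition~\ref{prop:base} gives the order $\sqrt d$ without helper-independence; for $\beta\ge2$ we do not know whether that assumption can be dropped. Finally, the MDS property in Theorem~\ref{thm:code} is obtained over a large field.

\section{Code Structure and Appending New Nodes}\label{sec:code}

\subsection{Encoding and Repair}
Fix distinct $\eta_1,\dots,\eta_\alpha\in\bbF_q$ and put
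\[
\varphi_a(x)=x^{v+1}+\eta_ax,\qquad a=1,\dots,\alpha .
\]
Let $\cP_a$ be the span of the polynomials $x^i\varphi_a(x)^j$ with $0\le i<v$, $j\ge0$ and $i+jv<k$. These $k$ polynomials have distinct degrees, and the largest degree is $k_v-1$.

A file is a tuple $(f_1,\dots,f_\alpha)\in\cP_1\times\dots\times\cP_\alpha$. The nodes carry distinct labels from $\bbF_q$, and the node with label $x$ stores
\[
(f_1(x),\dots,f_\alpha(x)).
\]
By interpolation, any $k_v$ nodes recover the file.

\begin{prop}\label{prop:repair}
Any node can be repaired from any $k_v+(\alpha-1)v$ other nodes. Each helper sends one symbol, which does not depend on the other helpers.
\end{prop}

\begin{proof}
Let $y$ be the label of the failed node, and define
\[
\psi_a(x)=\frac{\varphi_a(x)-\varphi_a(y)}{x-y}=\frac{x^{v+1}-y^{v+1}}{x-y}+\eta_a .
\]
These polynomials have degree $v$, and $\psi_b-\psi_a=\eta_b-\eta_a$. The helper with label $x$ sends the value at $x$ of
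\[
M=\sum\nolimits_{a=1}^\alpha f_a\prod\nolimits_{b\ne a}\psi_b .
\]
Since $\deg M<k_v+(\alpha-1)v$, the new node can interpolate $M$. Now
\[
M\equiv f_a\prod\nolimits_{b\ne a}(\eta_b-\eta_a)\pmod{\psi_a},
\]
so the new node learns the remainder of $f_a$ modulo $\psi_a$.

Write $f_a(x)=\sum_{i<v}x^ih_i(\varphi_a(x))$ with polynomials $h_i$. As $\varphi_a(x)\equiv\varphi_a(y)$ modulo $\psi_a$, that remainder is $\sum_{i<v}x^ih_i(\varphi_a(y))$. Its value at $x=y$ is $f_a(y)$.
\end{proof}

\subsection{Appending New Nodes}
Proposition~\ref{prop:repair} holds for all distinct labels. Only the MDS property restricts them. Call a set of labels \emph{good} if, for every $a$, the evaluations at any $k$ or fewer of its members are linearly independent on $\cP_a$. A good set gives an MDS code.

\begin{prop}\label{prop:append}
Given a good set of fewer than $n$ labels, all but at most $\alpha k_v\binom n{k-1}$ elements of $\bbF_q$ extend it to a larger good set.
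\end{prop}

\begin{proof}
Let the set have $j$ labels. For each $a$ and each subset of $\min(j,k-1)$ labels, choose a nonzero $f\in\cP_a$ that vanishes on the subset. If $f(x)\ne0$, then evaluation at $x$ is independent of the evaluations on that subset. We have chosen at most $\alpha\binom n{k-1}$ polynomials, each with fewer than $k_v$ roots, and the roots include the old labels.
\end{proof}

So, as in~\cite{prob}, a random new node can be appended with high probability, and the old nodes are left unchanged.

\begin{remark}\label{rem:random}
It matters that only the label is random. Suppose the nodes store the functionals given by independent uniform $F\times\alpha$ matrices $G_p$. Repair means $G_y=\sum_{p\in D}G_pA_p$ with $\alpha\times\alpha$ matrices $A_p$ of rank at most $\beta$. There are at most $4q^{\beta(2\alpha-\beta)}$ choices for each $A_p$, and each tuple of choices works with probability $q^{-\alpha F}$. For large $q$ this forces $F\le2d\beta-d\beta^2/\alpha$. The code of~\cite{prob} meets this bound with equality.
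\end{remark}

\section{Codes with Infinitely Many Nodes}\label{sec:limit}

\subsection{The Limit Code}
Fix $d$ and $\beta<\alpha$. Put $\rho=\rho_\infty(d;\alpha,\beta)$ and $F=d\alpha-\rho$. Helper-independent codes with these parameters exist for every $n$. Data recovery and \eqref{eq:repair} are rank conditions, each involving finitely many nodes. By taking an ultraproduct of these codes and extending scalars, we obtain a helper-independent code with node set $\mathbb N$ over an algebraically closed field $\bbF$. We work with this code.

Fix a nonprincipal ultrafilter on $\mathbb N$. A property holds for \emph{almost all} nodes if the set where it holds belongs to the ultrafilter. Let $\bbK$ consist of the sequences $(x(p))_{p\in\mathbb N}$ in $\bbF$, where two sequences are identified if they agree at almost all nodes. By \L o\'s's theorem, $\bbK$ is an algebraically closed field containing $\bbF$. Vectors, matrices and subspaces over $\bbK$ are represented by sequences of such objects over $\bbF$. We fix a representative for each. Any finite list of equations and rank conditions that holds over $\bbK$ then holds at almost all nodes.

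By data recovery, $s\mapsto(s(p))_p$ embeds $\cV$ in $\bbK^\alpha$. We write $\dim$ for dimension over $\bbF$ and $\rk$ for dimension over $\bbK$. For $\cV'\subseteq\cV$ let $\cV'(p)=\{s(p):s\in\cV'\}$. For a $\bbK$-subspace $\cN\subseteq\bbK^\alpha$ let $\cV_\cN=\cV\cap\cN$.

\begin{prop}\label{prop:rank}
Almost all nodes $p$ satisfy $\dim\cV_\cN(p)\le\rk\cN$ for all $\cN$ simultaneously.
\end{prop}

\begin{proof}
For a fixed $\cN$ the inequality holds at almost all $p$. It states that certain polynomials of degree at most $\alpha$ (minors) vanish on the entries of the matrix of $s\mapsto s(p)$. Let $\mu(p)$ be the vector of all monomials of degree at most $\alpha$ in these entries. There is a smallest $\bbF$-subspace $\Sigma$ that contains $\mu(p)$ for almost all $p$. Each of our polynomials is a linear form in $\mu(p)$, and its kernel contains $\Sigma$. So every $p$ with $\mu(p)\in\Sigma$ works for all $\cN$.
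\end{proof}

Evaluating at $d$ such nodes gives $\dim\cV_\cN\le d\rk\cN$. Thus the \emph{deficiency}
\[
\df\cN=d\rk\cN-\dim\cV_\cN
\]
is nonnegative. Since $\cV_\cN+\cV_{\cN'}\subseteq\cV_{\cN+\cN'}$, it satisfies
\begin{equation}\label{eq:sub}
\df(\cN+\cN')+\df(\cN\cap\cN')\le\df\cN+\df\cN'.
\end{equation}

\subsection{From Repair to a Curve}
We say that $\cN$ \emph{vanishes at} $y$ if $s(y)=0$ for all $s\in\cV_\cN$. The first step is the only place where the repair property is used.

\begin{prop}\label{prop:tight}
For every node $y$ there is a nonzero subspace $\cN\subseteq\bbK^\alpha$ that vanishes at $y$ and has $\df\cN\le\rho+\beta^2$.
\end{prop}

The second step describes these subspaces by scalars that nearly preserve one large space. If $\cW$ is a finite-dimensional $\bbF$-subspace of a $\bbK$-space and $A$ is a scalar or a $\bbK$-linear operator, define the \emph{defect} of $A$ on $\cW$ by
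\begin{align*}
\partial A&=\dim\cW-\dim\{x\in\cW:Ax\in\cW\}\\
&=\dim(\cW+A\cW)-\dim\cW .
\end{align*}

\begin{prop}\label{prop:scalar}
There exist a positive integer $\Delta\le C_\alpha(\rho+\alpha^2)$, where $C_\alpha$ depends only on $\alpha$, integers $\nu\ge1$ and $0\le g\le\alpha^3$, and
\begin{itemize}
\item matrices $B_0,\dots,B_g$ over $\bbK$ that are linearly independent over $\bbK$, of a common size with $\alpha$ rows and at most $\alpha$ columns,
\item a finite-dimensional $\bbF$-subspace $\cW_0\subseteq\bbK$ with $\dim\cW_0\ge d-\Delta$,
\end{itemize}
such that almost every node $y$ has a subspace $\cN_y\subseteq\bbK^\alpha$ and scalars $\gamma_{y,1},\dots,\gamma_{y,g}\in\bbK$ with the following properties.
\begin{enumerate}
\item[(i)] $\cN_y$ vanishes at $y$, $\rk\cN_y=\nu$, and $\df\cN_y\le\Delta$.
\item[(ii)] The columns of $B_0+\sum_{i=1}^g\gamma_{y,i}B_i$ lie in $\cN_y$.
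\item[(iii)] Each $\gamma_{y,i}$ has defect at most $\Delta$ on $\cW_0$.
\end{enumerate}
\end{prop}

The third step is an isoperimetric statement. A two-dimensional region of area $d$ has a boundary of order at least $\sqrt d$, so much smaller defects force the scalars onto a curve.

\begin{prop}\label{prop:curve}
Suppose that $\dim\cW_0>(g+1)\Delta^2$. Then there is a smooth projective curve $\cC$ over $\bbF$, with function field $\bbK_0\subseteq\bbK$, such that for almost all $y$ each $\gamma_{y,i}$ lies in $\bbK_0$ and has at most $\Delta$ poles on $\cC$, counted with multiplicity.
\end{prop}

Propositions~\ref{prop:tight}, \ref{prop:scalar} and~\ref{prop:curve} are proved in Appendices~\ref{app:tight}, \ref{app:scalar} and~\ref{app:curve}.

\section{Proof of the Main Results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:code}]
Since $q\ge n>\alpha$, distinct labels and distinct $\eta_a$ exist. Part (i) follows from Proposition~\ref{prop:repair}. For part (ii), apply Proposition~\ref{prop:append} $n$ times, starting from the empty set.

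For the last claim put $A=k-1$, $B=\alpha-1$ and $v=\lceil\sqrt{A/B}\rceil$. Then $A/v\le\sqrt{AB}$ and $Bv<\sqrt{AB}+B$. So the integer $k_v+Bv$ is at most $k+B+\lfloor2\sqrt{AB}\rfloor$.
\end{proof}

Note that \eqref{eq:d} holds whenever
\begin{equation}\label{eq:sqrt}
\sqrt{d-1}\ge\sqrt{k-1}+\sqrt{\alpha-1}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:band}]
In an MDS code the content of a node is independent of that of any $k-1$ others. So at least $k$ helpers send data, and after any $k-1$ of them are removed, the rest still send at least $\alpha$ symbols. Every linear repair therefore downloads at least $k+\alpha-1$ symbols. Part (i) follows because $2\sqrt{(k-1)(\alpha-1)}\le k+\alpha-2$, and because this term is $o(k)$ if $\alpha=o(k)$.

For (ii) take $\alpha=\lfloor(\sqrt{d-1}-\sqrt{k-1})^2\rfloor+1$, which satisfies \eqref{eq:sqrt}. The cut-set bound is $\beta\ge\alpha/(d-k+1)$, and $(d-k+1)/\alpha$ tends to $(1-R)/(1-\sqrt R)^2$.
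\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $d\le4\alpha$, the upper bound holds with $F=0$. Otherwise take $k=\lfloor(\sqrt{d-1}-\sqrt{\alpha-1})^2\rfloor+1$. Then $k\ge2$, \eqref{eq:sqrt} holds, and $d-k\le2\sqrt{\alpha d}$. Theorem~\ref{thm:code} gives the upper bound.

For the lower bound we use the notation of Section~\ref{sec:limit}. We show that $d\le C\Delta^2+C\rho\Delta$ with $C$ depending only on $\alpha$. This suffices, since $\Delta\le C_\alpha(\rho+\alpha^2)$ and the cut-set bound gives $\rho\ge\alpha-\beta\ge1$. If $\dim\cW_0\le(g+1)\Delta^2$, then $d\le\Delta+(g+1)\Delta^2$ and we are done. So assume that Proposition~\ref{prop:curve} applies.

\textbf{Points on the curve:} Choose an affine open subset of $\cC$ and generators of its coordinate ring in $\bbK_0$. At almost every node $p$ the values of the generators satisfy the defining equations, and so give a point $P_p\in\cC$. Each fixed $\gamma\in\bbK_0$ is a ratio of polynomials in the generators. Hence, for almost all $p$, it is regular at $P_p$ and $\gamma(P_p)=\gamma(p)$.

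\textbf{Choice of nodes:} Let $L=d+1+\Delta$. We choose distinct nodes $y_1,\dots,y_L$ in this order. Each $y_j$ satisfies the conclusions of Propositions~\ref{prop:rank}, \ref{prop:scalar} and~\ref{prop:curve}, the point $P_j=P_{y_j}$ is defined, and $B_0(y_j),\dots,B_g(y_j)$ are linearly independent. For $l<j$ write $N_{lj}=\cN_{y_l}(y_j)$, and for $l\le j$ let
\begin{align*}
\cV_{l,j}=\{s\in\cV:\ &s(y_i)=0\text{ for }i<l,\\
&s(y_i)\in N_{li}\text{ for }l<i\le j\}.
\end{align*}
We also require the following for all $l<j$.
\begin{enumerate}
\item[(a)] $N_{lj}$ has dimension $\nu$ and contains $\cV_{\cN_{y_l}}(y_j)$.
\item[(b)] Each $\gamma_{y_l,i}$ is regular at $P_j$, and the columns of $B_0(y_j)+\sum_i\gamma_{y_l,i}(P_j)B_i(y_j)$ lie in $N_{lj}$.
\item[(c)] If $\cV_{l,j-1}\not\subseteq\cN_{y_l}$, then $\cV_{l,j}\ne\cV_{l,j-1}$.
\end{enumerate}
Given the earlier nodes, each of these finitely many conditions holds for almost all $y_j$. So the choice is possible.

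\textbf{Parity checks:} Fix $l\le d$. Let $\cV'$ consist of the files in $\cN_{y_l}$ that vanish at $y_1,\dots,y_{l-1}$. By (a), $\cV'\subseteq\cV_{l,j}$ for all $j\ge l$. By Proposition~\ref{prop:rank},
\[
\dim\cV'\ge\nu d-\Delta-(l-1)\nu .
\]
Data recovery from the $d$ nodes $y_i$ with $i\le d+1$ and $i\ne l$ gives $\dim\cV_{l,d+1}\le(d+1-l)\nu$. So $\cV'$ has codimension at most $\Delta$ in $\cV_{l,d+1}$. By (c), the spaces $\cV_{l,j}$ shrink strictly until they equal $\cV'$. Hence $\cV_{l,L}=\cV'$, and every file in $\cV_{l,L}$ vanishes at $y_l$.

Let $\cD$ be the space of linear forms $\theta=(\theta(1),\dots,\theta(L))$ on $(\bbF^\alpha)^L$ that vanish on $(s(y_1),\dots,s(y_L))$ for all $s\in\cV$. Then
\[
\dim\cD=L\alpha-F=\rho+(\Delta+1)\alpha .
\]
Consider the tuples $(x_1,\dots,x_L)$ with $x_j=0$ for $j<l$ and $x_j\in N_{lj}$ for $j>l$. Those that come from files have $x_l=0$. So any linear form in $x_l$ extends from these tuples to a member of $\cD$. In other words, there is $\theta_l\in\cD$ with $\theta_l(l)$ prescribed arbitrarily and
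\begin{equation}\label{eq:theta}
\theta_l(j)\,N_{lj}=0\qquad\text{for }j>l .
\end{equation}

\textbf{Test vectors:} Let $E_l$ be the least effective divisor on $\cC$ that bounds the poles of $\gamma_{y_l,1},\dots,\gamma_{y_l,g}$. Its degree is at most $e=g\Delta$. A general line bundle of degree at least $\mathrm{genus}(\cC)-1$ is nonspecial. So, by Riemann--Roch, there is a line bundle $\cL$ of degree $\mathrm{genus}(\cC)+e$ with
\[
\dim H^0(\cL(-E))=e+1-\deg E
\]
for each of the finitely many divisors $E=0$, $E_l$ and $E_l+P_l$.

Choose $\sigma_{l,0}\in H^0(\cL(-E_l))\setminus H^0(\cL(-E_l-P_l))$ and put $\sigma_{l,i}=\sigma_{l,0}\gamma_{y_l,i}$. These are regular sections of $\cL$. By the minimality of $E_l$, they do not all vanish at $P_l$.

Trivialize $\cL$ at each $P_j$. Let $\Lambda\subseteq(\bbF^\alpha)^L$ be spanned by the vectors $(\sigma(P_j)B_i(y_j)u)_{j\le L}$, where $\sigma\in H^0(\cL)$, $0\le i\le g$, and $u$ is a column vector over $\bbF$. Then $\dim\Lambda\le(e+1)(g+1)\alpha$. Define $\xi_l\in\Lambda$ by
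\[
\xi_l(j)=\sum\nolimits_{i=0}^g\sigma_{l,i}(P_j)\,B_i(y_j)\,u_l .
\]
Since the matrices $B_i(y_l)$ are independent, we can choose $u_l$ so that $\xi_l(l)\ne0$. By (b), $\xi_l(j)\in N_{lj}$ for $j>l$.

\textbf{Counting:} Choose $\theta_l$ with $\theta_l(l)\xi_l(l)\ne0$. By \eqref{eq:theta}, the vector $(\theta_l(j)\xi_l(j))_{j\le L}\in\bbF^L$ has its last nonzero entry in position $l$. So these vectors are linearly independent for $l=1,\dots,d$. They all lie in a linear image of $\cD\otimes\Lambda$. Therefore
\[
d\le\big(\rho+(\Delta+1)\alpha\big)(g\Delta+1)(g+1)\alpha ,
\]
which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:base} and Corollary~\ref{cor:n}]
Restrict the code to $d+1$ nodes. Its parity checks form a space $\cD$ of dimension $\rho+\alpha$. The repair of $y$ gives $\beta+1$ checks whose components are independent at $y$ and span at most $\beta$ dimensions at every other node. Their wedge product in $\bigwedge^{\beta+1}\cD$ has a nonzero projection to node $y$ and a zero projection to every other node. These $d+1$ wedge products are thus independent, which is the first claim.

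For the second claim let $m=\max\{\alpha,(d+1)^{1/(\beta+1)}\}$, and let $Q$ be a power of two with $m\le Q\le2m$. Label the nodes by distinct polynomials $P$ of degree at most $\beta$ over $\bbF_Q$, and fix distinct $z_1,\dots,z_\alpha\in\bbF_Q$. Put the $a$-th symbol of node $P$ in the group $(a,P(z_a))$, and require the symbols in each group to sum to zero. Two nodes share at most $\beta$ groups, so each node is repaired from the others with $\beta$ symbols from each. In particular any $d$ nodes determine the file. As $F\ge(d+1)\alpha-\alpha Q$, we get $\rho\le2\alpha m$.

Corollary~\ref{cor:n} follows from these two claims and Theorem~\ref{thm:main}.
\end{proof}

\appendices
\section{Proof of Proposition~\ref{prop:tight}}\label{app:tight}
By helper-independence, the sequence $(N_y(p))_{p\ne y}$ defines a subspace $\cM\subseteq\bbK^\alpha$ of rank $\alpha-\beta$. For a finite set $D$ of nodes other than $y$, put
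\begin{align*}
\cV[D]&=\{s\in\cV:s(p)\in N_y(p)\text{ for all }p\in D\},\\
\cN[D]&=\cM+\bbK\,\cV[D].
\end{align*}
Both spaces shrink as $D$ grows. We have $\cV[D]\subseteq\cV_{\cN[D]}\subseteq\cN[D]$. So for fixed $D$, almost all $p$ satisfy
\begin{equation}\label{eq:gen}
\begin{split}
\rk\cN[D]&=\dim\big(N_y(p)+\cV[D](p)\big)\\
&=\dim\big(N_y(p)+\cV_{\cN[D]}(p)\big).
\end{split}
\end{equation}
Choose distinct nodes $p_1,p_2,\dots$ other than $y$ so that \eqref{eq:gen} holds for $p=p_i$ and all $D\subseteq\{p_1,\dots,p_{i-1}\}$. This property passes to subsequences. By Ramsey's theorem we may therefore assume that, for subsets $D$ of the sequence with $|D|\le d+\beta+1$, the rank of $\cN[D]$ depends only on $|D|$.

These ranks lie between $\alpha-\beta$ and $\alpha$ and do not increase with $|D|$. So they agree at sizes $t$ and $t+1$ for some $t$ with $d\le t\le d+\beta$. For a $t$-subset $D$, adding one node and then removing another does not change $\cN[D]$. Hence $\cN[D]$ is the same space $\cN$ for all $t$-subsets. It contains $\cM\ne0$. Put $r=\rk\cN-(\alpha-\beta)\ge0$.

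Let $\cV'$ be either $\cV_\cN$ or $\{s\in\cV_\cN:s(y)=0\}$. By \eqref{eq:repair} and $t\ge d$, both choices contain $\cV[D]$ for every $t$-subset $D$. Take $D_0=\{p_{t+1},\dots,p_{2t}\}$ and consider the evaluation map
\[
\cV'\to\bigoplus\nolimits_{p\in D_0}\bbF^\alpha/N_y(p).
\]
Its kernel is $\cV[D_0]$. By \eqref{eq:gen}, each component has rank at most $r$. For $p_i\in D_0$, the subspace $\cV[\{p_{i-t},\dots,p_{i-1}\}]$ of $\cV'$ is killed by all earlier components. By \eqref{eq:gen} again, the component at $p_i$ has rank $r$ on this subspace. So the map has rank exactly $tr$, and
\[
\dim\cV'=\dim\cV[D_0]+tr\ge F-t\beta+tr .
\]
The two choices of $\cV'$ have the same dimension, so they coincide. That is, $\cN$ vanishes at $y$. Finally,
\begin{align*}
\df\cN&\le d(\alpha-\beta+r)-F+t\beta-tr\\
&=\rho+(t-d)(\beta-r)\le\rho+\beta^2 .
\end{align*}
This proves the proposition. \hfill$\square$

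\section{Proof of Proposition~\ref{prop:scalar}}\label{app:scalar}
Put $\kappa_0=3\alpha^4(2\alpha^2+1)(\alpha^2)!$ and $\kappa=\kappa_0+\alpha+1$.

\textbf{Minimal subspaces:} For each $y$, start with the subspace from Proposition~\ref{prop:tight} and the bound $\Delta_1=\rho+\alpha^2$ on its deficiency. While the current subspace has a nonzero proper subspace of deficiency at most $\kappa\Delta_1$, pass to that subspace and multiply $\Delta_1$ by $\kappa$. This stops after fewer than $\alpha$ steps, at a subspace $\cN_y$ that still vanishes at $y$.

The final value of $\Delta_1$ and the rank $\nu$ of $\cN_y$ are the same for all $y$ in a set $Y$ containing almost all nodes. For $y\in Y$ we have $\df\cN_y\le\Delta_1$, and
\begin{equation}\label{eq:min}
0\ne\cN\subsetneq\cN_y\ \Longrightarrow\ \df\cN>\kappa\Delta_1 .
\end{equation}

\textbf{Operators:} Choose a direct sum $\cU=\cN_{y_1}\oplus\dots\oplus\cN_{y_m}$ with $y_a\in Y$ and $m\le\alpha$ maximal. Let $y\in Y$. By \eqref{eq:sub}, the intersection of $\cN_y$ with any sum of these summands has deficiency at most $(m+1)\Delta_1$. By \eqref{eq:min} it is $0$ or $\cN_y$. Hence $\cN_y\subseteq\cU$ by the maximality of $m$, and each projection $\cN_y\to\cN_{y_a}$ is zero or bijective.

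The set of bijective projections is the same for almost all $y$. Shrink $Y$ accordingly, discard the other summands, and renumber. Fix $y_0\in Y$ and use $\cN_{y_0}$ to identify every summand with $\cE=\cN_{y_1}$. Then $\cU=\cE^m$, the space $\cN_{y_0}$ is the diagonal, and
\[
\cN_y=\{(x,T_{y,2}x,\dots,T_{y,m}x):x\in\cE\}
\]
with $\bbK$-linear operators $T_{y,a}$ on $\cE$.

Let $\cW$ be the set of $x\in\cE$ whose copies in all $m$ summands lie in $\cV$. The sum of the spaces $\cV_{\cN_{y_a}}$ has codimension at most $m\Delta_1$ in $\cV_\cU$, because $\dim\cV_\cU\le m\nu d$. Its intersection with the diagonal is a copy of $\cW$. So
\begin{equation}\label{eq:W}
\nu d-(m+1)\Delta_1\le\dim\cW\le\nu d .
\end{equation}
It follows that $\cW^m$ has codimension at most $m(m+1)\Delta_1$ in $\cV_\cU$, and
\[
\dim(\cW^m\cap\cN_y)\ge\nu d-(m^2+m+1)\Delta_1 .
\]
Thus $\partial T_{y,a}\le3\alpha^2\Delta_1$, where defects are taken on $\cW$.

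From the definition, $\partial(A\pm A')$ and $\partial(AA')$ are at most $\partial A+\partial A'$, and $\partial(A^{-1})=\partial A$. We claim that
\begin{equation}\label{eq:div}
A\ne0\text{ and }\partial A\le\kappa_0\Delta_1\ \Longrightarrow\ A\text{ is invertible}.
\end{equation}
Indeed, $A$ maps $\{x\in\cW:Ax\in\cW\}$ into $\cV_{A\cE}$, which has dimension at most $d\rk(A\cE)$. With \eqref{eq:W} this gives
\[
\df(\ker A)\le(m+1)\Delta_1+\partial A\le\kappa\Delta_1 .
\]
So $\ker A=0$ by \eqref{eq:min} for $y_1$.

\textbf{Central coefficients:} Let $\cA$ be the unital $\bbK$-algebra generated by all $T_{y,a}$ with $y\in Y$. Its dimension is at most $\nu^2$, so it is spanned by the products of at most $\nu^2$ generators. Call these products \emph{words}. Each word has defect at most $3\alpha^4\Delta_1$. Consider the Capelli polynomial
\[
c_h(x;w)=\sum\nolimits_{\pi}\operatorname{sgn}(\pi)\,w_0x_{\pi(1)}w_1\cdots x_{\pi(h)}w_h ,
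\]
where $\pi$ runs over the permutations of $\{1,\dots,h\}$. It is multilinear in all arguments and alternating in the $x_i$.

Let $h$ be the largest index for which $c_h$ does not vanish identically on $\cA$. Then $1\le h\le\nu^2$. By multilinearity there are words $b_1,\dots,b_h$ and $w_0,\dots,w_h$ with $c=c_h(b;w)\ne0$. Write $c^{(i)}(u)$ for the same expression with $b_i$ replaced by $u$. If $T$ is a generator, then $c$ and $c^{(i)}(T)$ have defect at most $\kappa_0\Delta_1$. In particular $c$ is invertible by \eqref{eq:div}, and $c^{-1}\in\cA$.

For $x\in\cA$, expand the identity
\[
c_{h+1}(b_1,\dots,b_h,T;\,w_0,\dots,w_{h-1},w_hx,1)=0
\]
according to the last alternating argument. This gives $cxT=\sum_ic^{(i)}(T)\,xb_i$. With $z_i=c^{-1}c^{(i)}(T)$, we obtain
\begin{equation}\label{eq:cap}
xT=\sum\nolimits_iz_i\,x\,b_i\quad\text{for all }x\in\cA,
\end{equation}
and $\partial z_i\le2\kappa_0\Delta_1$.

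We show that each $z_i$ is central in $\cA$. Fix $x'\in\cA$ and put $a_i=x'z_i-z_ix'$. Multiplying \eqref{eq:cap} by $x'$ on the left and comparing with \eqref{eq:cap} for $x'x$ gives $\sum_ia_ixb_i=0$ for all $x\in\cA$. The map $c^{(j)}$ is a sum of maps $u\mapsto\ell ur$ with $\ell,r\in\cA$. Hence
\[
0=\sum\nolimits_ia_i\,c^{(j)}(b_i)=a_jc ,
\]
where the second equality holds because $c_h$ is alternating. So $a_j=0$ for every $j$. Taking $x=1$ in \eqref{eq:cap}, every generator has the form $T_{y,a}=\sum_iz_{y,a,i}b_i$, with coefficients in the center $\cZ$ of $\cA$.

\textbf{Scalars:} As $\cZ$ is commutative and $\bbK$ is algebraically closed, $\cE$ has a complete $\cZ$-invariant flag. Identify each successive quotient with $\bbK$; on it $\cZ$ acts by a character. The flag splits $\cW$ into $\nu$ graded pieces. By \eqref{eq:W}, one piece $\cW_0\subseteq\bbK$ has dimension at least $d-(m+1)\Delta_1$. Let $\chi$ be its character.

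For $z\in\cZ$, the corresponding graded piece of $\{x\in\cW:zx\in\cW\}$ has codimension at most $\partial z$ in $\cW_0$, and $\chi(z)$ maps it into $\cW_0$. So $\chi(z)$ has defect at most $\partial z$ on $\cW_0$.

Since $\chi$ occurs in the flag, its common eigenspace $\cE_0\subseteq\cE$ is nonzero. This eigenspace is $\cA$-invariant. The restrictions of $b_1,\dots,b_h$ to $\cE_0$ are linearly independent, since otherwise the invertible operator $c$ would vanish on $\cE_0$.

Fix a basis of $\cE_0$. Let $B_0$ be the matrix of the inclusion of $\cE_0$ in the first summand of $\cU\subseteq\bbK^\alpha$. For $2\le a\le m$ and $1\le i\le h$, take the matrix of $b_i|_{\cE_0}$ followed by the inclusion in the $a$-th summand, and pair it with the scalar $\chi(z_{y,a,i})$. This defines $B_1,\dots,B_g$ and $\gamma_{y,1},\dots,\gamma_{y,g}$, with $g=(m-1)h\le\alpha^3$. The matrices $B_0,\dots,B_g$ are independent. Properties (i)--(iii) hold with
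\[
\Delta=2\kappa_0\Delta_1\le2\kappa_0\kappa^\alpha(\rho+\alpha^2).
\]
This proves the proposition. \hfill$\square$

\section{Proof of Proposition~\ref{prop:curve}}\label{app:curve}
All defects below are taken on $\cW_0$.

\textbf{Claim:} \emph{Let $z\in\bbK\setminus\bbF$ have defect at most $\Delta$. There is a finite family of fields $\bbL$ with $\bbF(z)\subseteq\bbL\subseteq\bbK$ and $[\bbL:\bbF(z)]\le\Delta$, such that any $g+1$ scalars of defect at most $\Delta$ lie in a common member of the family.}

The element $z$ is transcendental over $\bbF$. For an $\bbF(z)$-subspace $\cU\subseteq\bbK$, write $[\cU]$ for its dimension over $\bbF(z)$. The space $\cW_0+z\cW_0+\dots+z^j\cW_0$ has dimension at most $\dim\cW_0+j\Delta$ and at least $(j+1)[\bbF(z)\cW_0]$. Letting $j\to\infty$ gives $[\bbF(z)\cW_0]\le\Delta$.

For an $\bbF$-subspace $\cW'\subseteq\cW_0$ and $\lambda>0$, maximize
\[
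\dim(\cW'\cap\cU)-\lambda[\cU]
\]
over all finite-dimensional $\bbF(z)$-subspaces $\cU$. The maximum is a convex piecewise linear function of $\lambda$, which falls from $\dim\cW'$ to $0$. On each open linear piece, all maximizers have the same dimension, namely minus the slope. The objective is supermodular in $\cU$, so a sum of maximizers is a maximizer. Hence on each piece there is a unique maximizer $\cU_\lambda(\cW')$, and it is constant on the piece. We ignore the finitely many breakpoints. Integrating the slope gives
\begin{equation}\label{eq:int}
\int_0^\infty[\cU_\lambda(\cW')]\,d\lambda=\dim\cW' .
\end{equation}

Next, $\cU'=\cU_\lambda(\cW')$ is contained in $\cU=\cU_\lambda(\cW_0)$. Indeed,
\begin{align*}
&\dim(\cW_0\cap(\cU+\cU'))-\dim(\cW_0\cap\cU)\\
&\qquad\ge\dim(\cW'\cap\cU')-\dim(\cW'\cap\cU'\cap\cU)\\
&\qquad\ge\lambda\big([\cU']-[\cU'\cap\cU]\big)=\lambda\big([\cU+\cU']-[\cU]\big).
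\end{align*}
The first step holds because $(\cW'\cap\cU')/(\cW'\cap\cU'\cap\cU)$ embeds in $(\cW_0\cap(\cU+\cU'))/(\cW_0\cap\cU)$. The second is the optimality of $\cU'$. So $\cU+\cU'$ is a maximizer for $\cW_0$, and it equals $\cU$.

Now let $t\ne0$ have defect at most $\Delta$, and put $\cW'=\{x\in\cW_0:tx\in\cW_0\}$. By \eqref{eq:int} and the inclusion just proved, $\cU_\lambda(\cW')=\cU_\lambda(\cW_0)$ outside a set of $\lambda$ of measure at most $\Delta$. Outside this set,
\[
t\,\cU_\lambda(\cW_0)=t\,\cU_\lambda(\cW')=\cU_\lambda(t\cW')\subseteq\cU_\lambda(\cW_0).
\]

For $0<\lambda<\dim\cW_0/\Delta$ the space $\bbF(z)\cW_0$ gives the objective a positive value, so $\cU_\lambda(\cW_0)\ne0$. This interval is longer than $(g+1)\Delta$. So any $g+1$ scalars of defect at most $\Delta$ preserve a common nonzero $\cU=\cU_\lambda(\cW_0)$. There are finitely many such $\cU$. Each lies in $\bbF(z)\cW_0$, so $[\cU]\le\Delta$. The ring $\{t\in\bbK:t\,\cU\subseteq\cU\}$ is a domain of dimension at most $[\cU]$ over $\bbF(z)$, and hence a field. These fields prove the claim.

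Write $\Gamma_y=\{\gamma_{y,1},\dots,\gamma_{y,g}\}$. If $\Gamma_y\subseteq\bbF$ for almost all $y$, take $\bbK_0=\bbF(z)$ with any $z\in\bbK\setminus\bbF$. Otherwise let $z$ be a nonconstant member of some $\Gamma_y$. The family in the claim is finite, so one of its fields contains $\Gamma_y$ for almost all $y$. Let $\bbK_0$ be an extension of $\bbF(z)$ in $\bbK$ of least degree with this property. The property is preserved by intersecting two fields. So $\bbK_0$ is contained in every field that contains $\bbF(z)$ and almost all $\Gamma_y$. Let $\cC$ be the smooth projective curve with function field $\bbK_0$.

Finally, let $\Gamma_y\subseteq\bbK_0$ and $t\in\Gamma_y\setminus\bbF$. Apply the claim to $t$ in place of $z$, and to the sets $\Gamma_{y'}\cup\{z\}$. It gives a field $\bbL$ with $[\bbL:\bbF(t)]\le\Delta$ that contains $z$ and almost all $\Gamma_{y'}$. Then $\bbF(t)\subseteq\bbK_0\subseteq\bbL$. The number of poles of $t$ on $\cC$ is $[\bbK_0:\bbF(t)]$, which is at most $\Delta$. \hfill$\square$

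\end{document}
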